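\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Setup}[Definition]{Setup}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
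\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\en}{\mathrm{en}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ord}{ord}

\title[NCCRs and linear reductivity]{Non-commutative crepant resolutions and linear reductivity of quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liedtke and Yasuda constructed non-commutative crepant resolutions (NCCRs) for quotient singularities by finite linearly reductive group schemes in characteristic $p$. We study how far linear reductivity is necessary in dimension $n$. It is necessary for the existence of any NCCR if $p>n(3n-1)/2$, whereas we construct NCCRs without it whenever $p<2n$. For $p\geq7$, it is necessary for $\End_R(R^{1/p^e})$ to be an NCCR precisely in the dimensions $n<2p-2$. In the linearly reductive case, we find the optimal bound for $e$.
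\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Non-commutative crepant resolutions}
Van den Bergh \cite{VdB} proposed to resolve a singular ring by the endomorphism ring of a module. We use his notion in the form adopted by Liedtke and Yasuda \cite{LY}.

\begin{Definition}
Let $R$ be a normal Cohen--Macaulay local domain with a canonical module. A \emph{non-commutative crepant resolution} (NCCR) of $R$ is an algebra $\End_R(M)$, with $M\neq0$ finite and reflexive, that is Cohen--Macaulay over $R$ and of global dimension $\dim R$.
\end{Definition}

As in \cite{LY}, the statement that $R$ admits an NCCR thus includes that $R$ is Cohen--Macaulay.

\subsection{Quotient singularities}
We work in the following generality.

\begin{Setup}\label{Setup}
The field $k$ is algebraically closed of characteristic $p>0$, and $S=k[[x_1,\dots,x_n]]$ with $n\geq2$. A finite $k$-group scheme $G$ of order $|G|$ acts on $\Spec S$, freely in codimension one and fixing the closed point. We put $R=S^G$ and $X=\Spec R$.
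\end{Setup}

The action need not be linear. The condition on the closed point excludes actions such as that of $\balpha_p$ by translations, whose quotient is regular. Our starting point is the following theorem, which builds on \cite{TY,YasudaPure}; see also \cite{HK}.

\begin{Theorem}[{\cite[Theorems 1.6 and 1.7]{LY}}]\label{thm: LY}
Linear reductivity of $G$ is equivalent to each of the following: $R\subseteq S$ is pure; $R$ is strongly F-regular; $\End_R(S)$ has finite global dimension. If it holds, then $\End_R(S)$ is an NCCR, and so is $\End_R(R^{1/p^e})$ for $e\gg0$.
\end{Theorem}

If $G$ is not linearly reductive, this only rules out the module $S$. It leaves open whether $R^{1/p^e}$, or any other module, gives an NCCR. The examples of this kind in \cite[Section 5.3]{LY} are rational double points with $p\leq5$, so one might expect that there are none for $p\geq7$. We shall see that this is right up to dimension three and wrong in higher dimensions.

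\subsection{NCCRs and linear reductivity}
In Section \ref{sec: discrepancies}, we prove a converse to Theorem \ref{thm: LY} for arbitrary NCCRs.

\begin{Theorem}\label{thm: A}
In Setup \ref{Setup}, assume one of the following:
\begin{enumerate}
\item[(a)] $p>n(3n-1)/2$;
\item[(b)] the action is linear and $p>n(n-1)/2$;
\item[(c)] $n\leq3$ and $p\geq7$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $G$ is linearly reductive.
\item $R$ admits an NCCR.
\item $X$ is log terminal.
\end{enumerate}
If $G$ is commutative and $p\geq7$, then \textup{(1)} and \textup{(2)} are equivalent for all $n$.
\end{Theorem}

For $n=2$, the equivalence of (1) and (3) follows from work of Hara \cite{Hara}; see also \cite{LMM}. In characteristic zero, the implication from (2) to (3) is due to Stafford and Van den Bergh \cite{SVdB} and to Ingalls and Yasuda \cite{IY}. For linear actions of $\ZZ/p\ZZ$, the log terminal quotients were determined by Yasuda \cite{YasudaDisc}. By his result, a single Jordan block gives a canonical singularity if $n\leq p\leq n(n-1)/2$. Thus, as far as (3) is concerned, the bound in (b) is optimal and the bound in (a) has the correct order of growth.

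\subsection{NCCRs from Frobenius}
In Section \ref{sec: Frobenius}, we turn to the modules $R^{1/p^e}$, for which we obtain optimal bounds on both $e$ and $n$.

\begin{Theorem}\label{thm: B}
In Setup \ref{Setup}, the following hold.
\begin{enumerate}
\item If $G$ is linearly reductive and $p^e>|G|/2$, then $\End_R(R^{1/p^e})$ is an NCCR, and it is Morita equivalent to $\End_R(S)$.
\item If $p\geq7$ and $\End_R(R^{1/p^e})$ is an NCCR for a single $e\geq1$, then every component of the locus where $X$ is not strongly F-regular has codimension exactly $2p-2$.
\end{enumerate}
In particular, if $p\geq7$ and $n<2p-2$, then $\End_R(R^{1/p^e})$ is an NCCR for some $e\geq1$ if and only if $G$ is linearly reductive.
\end{Theorem}

In (1), we show that $R^{1/p^e}$ and $S$ have the same indecomposable summands. By the proof of \cite[Theorem 4.3]{LY}, the same bound then suffices for the comparison of F-blowups with $G$-Hilbert schemes.

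\subsection{Examples}
In Section \ref{sec: examples}, we construct NCCRs beyond the linearly reductive case and show that the bounds on $e$ and $n$ in Theorem \ref{thm: B} cannot be improved.

\begin{Theorem}\label{thm: C}
There exist actions as in Setup \ref{Setup} of the following kinds.
\begin{enumerate}
\item For all $n\geq2$ and $p\leq\max\{5,2n-1\}$, one where $G$ is not linearly reductive and $R$ admits an NCCR. If $5\leq p\leq2n-1$, we can take $G=\balpha_p\rtimes\bmu_r$ for suitable $r$, and then $R$ is not F-pure.
\item For all odd $p$ and $n\geq2p-2$, one where $G=\FF_p\rtimes\FF_p^\times$ and $\End_R(R^{1/p^e})$ is an NCCR for every $e\geq1$.
\item For all $p$ and $e$, one where $G$ is linearly reductive of order $2p^e$ and $\End_R(R^{1/p^e})$ is not an NCCR.
\end{enumerate}
\end{Theorem}

The groups used for $p\leq5$ can be taken cyclic, so the two conditions $p\geq7$ in Theorem \ref{thm: A} are optimal. Our results fall short of the exact threshold for arbitrary NCCRs in higher dimensions: for $n\geq4$ and $2n<p\leq n(3n-1)/2$, we do not know whether an NCCR forces $G$ to be linearly reductive.

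\section{Equivariant modules}\label{sec: equivariant}

This section relates Cohen--Macaulay properties over $R$ to the cohomology of $G$. We work in Setup \ref{Setup} and write $\mm$ for the maximal ideal of $S$. We have $G=G^\circ\rtimes K$ with $K=G(k)$, and we put $\Lg=\Lie G$. By Nagata's theorem, $G$ is linearly reductive if and only if $G^\circ$ is diagonalisable and $p\nmid|K|$. Moreover, $G^\circ$ is diagonalisable unless it contains $\balpha_p$; see \cite[IV, \S3]{DG} for both facts.

\subsection{Reflexive modules}
Let $kG$ be the dual of the Hopf algebra of $G$ and let $S*G=S\#kG$. Descent over the free locus shows that $\cE\mapsto\cE^G$ is an equivalence from finite $S*G$-modules that are reflexive over $S$ to finite reflexive $R$-modules. We call $\cE$ an \emph{equivariant bundle} if it is finite and free over $S$. In this case,
$$\Ext^i_{S*G}(\cE,\cF)=H^i(G,\Hom_S(\cE,\cF)).$$
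Taking norms from $S$ shows that $R$ is $\QQ$-factorial. We write $\add M$ for the category of summands of finite sums of copies of $M$.

\begin{Lemma}\label{lem: maximal}
Let $\Lambda=\End_{R'}(M)$ be an NCCR of a local ring $R'$.
\begin{enumerate}
\item If $N$ is reflexive and one of $\Hom_{R'}(M,N)$ and $\Hom_{R'}(N,M)$ is Cohen--Macaulay, then $N\in\add M$.
\item $\Lambda$ remains an NCCR after localisation and strict henselisation.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \cite[Proposition 2.17]{IW}, maximal Cohen--Macaulay $\Lambda$-modules are projective, and the NCCR property localises. The functor $\Hom_{R'}(M,-)$ is fully faithful on reflexive modules. This gives the first case of (1), and the second follows on replacing $M$ and $N$ by their duals. Strict henselisation is flat and preserves the semisimplicity of $\Lambda/\operatorname{rad}\Lambda$, so it preserves the global dimension.
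\end{proof}

\subsection{The wild locus}
A nonzero left integral $\tau\in kG$ defines an $R$-linear map $\Tr:S\to R$. It generates the $S$-module $\Hom_R(S,R)$ by \cite[Theorem A]{CR}. We call the closed subset of $X$ defined by $\Tr(S)$ the \emph{wild locus}. It is the locus where $R\subseteq S$ does not split. As strongly F-regular rings split off from finite extensions, it is also the locus where $X$ is not strongly F-regular. By Theorem \ref{thm: LY}, it is empty exactly if $G$ is linearly reductive.

If $\Tr(c)=1$ in a localisation, then $s\mapsto s\tau c$ is a section of $S*G\to S$ there. Hence the higher cohomology of every $S*G$-module is supported on the wild locus. The next lemma goes back to Ellingsrud and Skjelbred \cite{ES}.

\begin{Lemma}\label{lem: depth}
Let a finite group scheme $H$ act on a Noetherian local ring $T$ and let $\cE$ be a finite free equivariant $T$-module. Let $f_1,\dots,f_c\in T^H$ be a $T$-regular sequence such that $H^{>0}(H,\cE_{f_j})=0$ for all $j$. Then
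$$H^i(H,\cE)\cong H^{i+1}_{(f_1,\dots,f_c)}(\cE^H)\qquad\text{for }0<i<c-1.$$
\end{Lemma}

\begin{proof}
The \v{C}ech complex $\bigoplus\cE_{f_j}\to\bigoplus\cE_{f_jf_l}\to\cdots$ has $H$-acyclic terms. Its cohomology is $\cE$ in degree $0$ and vanishes in degrees $0<i<c-1$. So its complex of invariants computes $H^i(H,\cE)$ for $i<c-1$.
\end{proof}

\subsection{A criterion for NCCRs}
The following is a variant of Iyama's correspondence between cluster tilting modules and NCCRs \cite{IyamaAC}.

\begin{Proposition}\label{prop: criterion}
Let $n\geq3$ and assume that the wild locus is the closed point. Let $\cN$ be an equivariant bundle such that, for all equivariant bundles $\cE$,
\begin{equation}\label{eq: ct}
\cE\in\add\cN\iff\Ext^i_{S*G}(\cN,\cE)=0\ \text{ for }0<i<n-1.
\end{equation}
If $S\in\add\cN$, then $\Lambda=\End_R(\cN^G)$ is an NCCR of $R$.
\end{Proposition}

\begin{proof}
Lemma \ref{lem: depth}, applied to a system of parameters of $R$, shows that $\Lambda$ is Cohen--Macaulay. So is its summand $R$.

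A second syzygy of a simple $\Lambda$-module has the form $\Hom_{S*G}(\cN,\cE_0)$, where $\cE_0$ is the kernel of a map in $\add\cN$. Since $S*G\in\add\cN$, right $\add\cN$-approximations are surjective. They give exact sequences
$$0\to\cE_{j+1}\to\cN_j\to\cE_j\to0$$
that remain exact under $\Hom(\cN,-)$. Hence $\Ext^1(\cN,\cE_j)=0$ for $j\geq1$, and
$$\Ext^i(\cN,\cE_{n-2})\cong\Ext^1(\cN,\cE_{n-1-i})=0\qquad\text{for }0<i<n-1.$$
As $\cE_0$ has depth at least two, $\cE_{n-2}$ is free over $S$, so it lies in $\add\cN$. Thus $\Lambda$ has global dimension at most $n$. Equality holds because $\Lambda$ has depth $n$ and its simple modules have depth zero.
\end{proof}

\section{NCCRs and discrepancies}\label{sec: discrepancies}

In this section, we prove Theorem \ref{thm: A}. We write $A_X(E)$ for the log discrepancy of a prime divisor $E$ on a normal birational model of $X$. Thus, $X$ is log terminal if all $A_X(E)$ are positive. We first show that an NCCR forces this, and then construct a divisor violating it.

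\subsection{NCCRs and log terminality}
The following counterpart of \cite{SVdB,IY} needs no assumption on $p$.

\begin{Proposition}\label{prop: klt}
If $R$ admits an NCCR, then $X$ is log terminal.
\end{Proposition}

\begin{proof}
Let $\Lambda=\End_R(M)$ be an NCCR, $L$ the fraction field of $R$, and $\omega$ the reflexive hull of $\Omega^n_{R/k}$. Choose $r\geq1$ such that the reflexive power $\omega^{(r)}$ is free, with generator $\eta$. Let $M(j)$ be the reflexive hull of $M\otimes\omega^{(j)}$. The module $\Hom_R(M,M(1))\cong\Hom_R(\Lambda,\omega)$ is Cohen--Macaulay, so $M(1)\in\add M$. After replacing $M$ by $\bigoplus_{j=0}^{r-1}M(j)$, we have an isomorphism $\theta:M\to M(1)$. We consider the bimodule
$$B=\Hom_R(M,M(r-1))=\theta^{r-1}\Lambda.$$

Let $E$ be a divisor over $X$, with valuation $v$ and valuation ring $\cO$. The module $\Omega_{\cO/k}$ has a basis $dt,du_2,\dots,du_n$, where $t$ is a uniformiser. Put
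$$D_1=t\partial_t,\qquad D_i=\partial_{u_i}\ \ (i\geq2),\qquad\xi=\tfrac{dt}{t}\wedge du_2\wedge\dots\wedge du_n.$$
Extend $v$ to all tensor powers of $\omega_L$ by $v(\eta)=0$, and write $\eta=\eta'\otimes\xi$. Then $A_X(E)=-v(\xi)=v(\eta')$.

\emph{Step 1: a basis of $M_L$.}
The lattice $\cO M$ and $v$ define valuations $\nu_0$ on the vector spaces $M(j)_L$. On $M_L$, set $\nu(m)=\min_{0\leq j<r}\nu_0(\theta^jm)$. Since $\theta$ normalises $\Lambda$ and $\theta^r\in\Lambda^\times\eta$, no element of $\Lambda$ or $B$ decreases $\nu$. Choose a basis $(e_i)$ of $M_L$ that splits the chain of lattices defined by $\nu$, with $c_i=\nu(e_i)\in[0,1)$.

In this basis, the $(i,j)$-entry of any $a\in\Lambda$ or $b\in B$ has valuation at least $c_j-c_i$. The same holds for the matrices $D_l(a)$ obtained by differentiating entrywise. For $D_1(a)$ the inequality is strict: the entries of $a$ have integral valuation greater than $-1$, and $D_1\cO\subseteq t\cO$. Therefore,
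\begin{equation}\label{eq: positive}
v\big(\tr(b\,D_1(a_1)\cdots D_n(a_n))\big)>0\qquad(b\in B,\ a_i\in\Lambda).
\end{equation}
It remains to write $\eta'$ as a sum of such traces.

\emph{Step 2: top Hochschild homology.}
Let $R^\en=R\widehat\otimes_kR$ with diagonal ideal $I$, and let $\Lambda^\en=\Lambda\widehat\otimes_k\Lambda^{\mathrm{op}}$. This algebra is Cohen--Macaulay of dimension $2n$. Its global dimension is $2n$, as its simple modules are tensor products of simple modules. By the Auslander--Buchsbaum formula, $\Lambda$ has projective dimension $n$ over it. So $\Tor_n^{\Lambda^\en}(\Lambda,B)$ is the kernel of a map of reflexive $R$-modules, and is itself reflexive.

At a prime of $R$ of height at most one, $M$ is free and $I$ is generated by a regular sequence with $I/I^2=\Omega_{R/k}$. There, Morita equivalence and the Koszul complex identify this Tor group with $\Omega^n_{R/k}\otimes\omega^{(r-1)}$, canonically. Hence
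$$\Tor_n^{\Lambda^\en}(\Lambda,B)=\omega^{(r)}=R\eta.$$

\emph{Step 3: contraction.}
Put $B_0=B$, and let $B_i\subseteq B_L$ be the additive span of $B_{i-1}D_i(\Lambda)$. By the Leibniz rule, these are sub-bimodules. The formula
$$a(x,y)a'=\big(axa',\ aya'+axD_i(a')\big)$$
makes $B_{i-1}\oplus B_i$ an extension of $B_{i-1}$ by $B_i$. It is annihilated by the square of the diagonal ideal, and so it is a $\Lambda^\en$-module. The $n$ connecting maps, followed by the trace, give a map
$$\Tor_n^{\Lambda^\en}(\Lambda,B)\longrightarrow\Tor_0^{\Lambda^\en}(\Lambda,B_n)\longrightarrow\omega_L^{\otimes(r-1)}.$$
Over $L$, the $i$-th extension consists of the matrices over the self-extension of the diagonal bimodule defined by $D_i$. Its connecting map is contraction of differential forms with $D_i$, up to sign. The composite therefore sends $\eta$ to $\pm\eta'$. So $\eta'\in\tr(B_n)$, and \eqref{eq: positive} gives $A_X(E)>0$.
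\end{proof}

\subsection{Families of flags}
Let $V=\mm/\mm^2$ and let $\rho:G\to\GL(V)$ be the linear part of the action. A \emph{wild operator} is an element $\delta\in kG$ of one of two kinds: a nonzero $\delta\in\Lg$ with $\delta^p=0$, or $\delta=\sigma-1$ with $\sigma\in K$ of order $p$. We say that $\delta$ \emph{shifts} a complete flag $\phi:V=V_0\supset\dots\supset V_n=0$ if $\delta V_i\subseteq V_{i+1}$ for all $i$.

A flag shifted by a wild operator need not be stable under $G^\circ$. We therefore place it in a stable family of such flags, using truncated exponentials as in \cite{Nori}.

\begin{Lemma}\label{lem: Lie}
Let $p\geq\max\{5,2n-1\}$. Let $\cL=\prod_j\GL(V^j)$, where $V'=\bigoplus_jV^j$ has dimension $n$. Let $H\subseteq\cL$ be an infinitesimal subgroup scheme that is not diagonalisable and acts semisimply on $V'$. Then $\Ls=[\Lie H,\Lie H]$ is nonzero, perfect and spanned by nilpotent matrices, and its normaliser in $\cL$ is smooth.
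\end{Lemma}

\begin{proof}
Put $\mathfrak h=\Lie H$. We define $\Ls$ as the span of the nilpotent elements of $\mathfrak h$, and identify it with $[\mathfrak h,\mathfrak h]$ below. It is nonzero because $H\supseteq\balpha_p$.

If $x\in\mathfrak h$ is nilpotent, then conjugation by $\exp(tx)$ equals $\exp(t\operatorname{ad}x)$, since $p>2n-2$. It preserves $\mathfrak h$ and hence $\Ls$, so $[x,\Ls]\subseteq\Ls$. If $x\in\mathfrak h$ is semisimple, then $[x,\mathfrak h]$ is spanned by eigenvectors of $\operatorname{ad}x$ with nonzero eigenvalues, and these are nilpotent since $p>n$. By Jordan decomposition, $[\mathfrak h,\mathfrak h]\subseteq\Ls$.

Let $J$ be the radical of the associative algebra generated by $\mathfrak h$. As $p>n$, it is the kernel of the trace form, so it is $H$-stable. An $H$-stable complement of $JV'$ is then annihilated by $J$. Thus $JV'=J^2V'$ and $J=0$, that is, $\mathfrak h$ acts semisimply. The same argument, applied to the ideal $\Ls$ of $\mathfrak h$, shows that $\Ls$ acts semisimply.

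Let $\cH\subseteq\cL$ be the smooth connected group generated by the above $\exp(tx)$. It has the same invariant subspaces as $\Ls$ and is generated by unipotent subgroups, so it is semisimple. The Coxeter numbers of its simple factors are at most $n<p$. Hence $\Lie\cH$ is the direct sum of the simple Lie algebras of these factors, its Killing form is non-degenerate, and all its derivations are inner. Now $\Ls$ is an ideal of $\Lie\cH$, and a factor missing from $\Ls$ would centralise $\Ls$ and thus $\cH$. So $\Ls=\Lie\cH$. In particular, $\Ls$ is perfect and equals $[\mathfrak h,\mathfrak h]$.

Finally, the Lie algebra of the normaliser of $\Ls$ is the sum of $\Ls$ and its centraliser. Both summands are tangent to smooth subgroups of the normaliser, namely $\cH$ and the unit group of the commutant of $\Ls$ in $\prod_j\End(V^j)$. So the normaliser is smooth.
\end{proof}

\begin{Lemma}\label{lem: flags}
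Let $p\geq\max\{5,2n-1\}$ and assume that $G$ is not linearly reductive. Then there are a smooth connected subgroup $\cG\subseteq\GL(V)$ containing $\rho(G^\circ)$ and a complete flag $\phi$ such that each flag $g\phi$, $g\in\cG(k)$, is shifted by a wild operator $\delta_g$.
\end{Lemma}

\begin{proof}
If $G^\circ$ is diagonalisable, choose $\sigma\in K$ of order $p$. As $p>n$, it preserves every weight space of $G^\circ$ in $V$. The torus $\cG$ that acts by scalars on these spaces commutes with $\rho(\sigma)$. We take $\delta_g=\sigma-1$ and any flag $\phi$ that it shifts.

Otherwise, let $\cP\subseteq\GL(V)$ be the stabiliser of a $G^\circ$-composition series and let $\cL$ be its Levi quotient. The kernel of $G^\circ\to\cL$ acts unipotently on all $S/\mm^j$, so it is unipotent. If it is non-trivial, it contains $\balpha_p$. The corresponding wild operator shifts every flag refining the composition series, and we take $\cG=\cP$.

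If the kernel is trivial, apply Lemma \ref{lem: Lie} to $G^\circ\subseteq\cL$. Let $\cG\subseteq\cP$ be the preimage of the identity component of the normaliser of $\Ls=[\Lg,\Lg]$. Choose a nonzero nilpotent $\delta\in\Ls$ and a refinement $\phi$ of the composition series shifted by it. We take for $\delta_g\in\Ls$ the conjugate of $\delta$ by the image of $g$ in $\cL$.
\end{proof}

\subsection{Large characteristic}
We attach a weighted blowup to each flag and pass to the generic member of the family. Weighted blowups for linear actions of $\balpha_p$ are studied in \cite{PRY}.

\begin{Proposition}\label{prop: nonklt}
Assume \textup{(a)} or \textup{(b)} of Theorem \ref{thm: A}. If $G$ is not linearly reductive, then $X$ is not log terminal.
\end{Proposition}

\begin{proof}
We first treat (a). Let $\GL(V)$ act linearly on $S$ through the coordinates $x_i$. For a complete flag $\phi$, let $v_\phi$ be the monomial valuation, in an adapted basis, that gives the basis vector in $V_i\setminus V_{i+1}$ the weight $n+i$. The sum of the weights is
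$$w=n(3n-1)/2\leq p-1.$$
All weights are less than $2n$, while $v_\phi\geq2n$ on $\mm^2$. This has two consequences.
\begin{enumerate}
\item[(i)] If a wild operator $\delta$ shifts $\phi$, then $v_\phi(\delta f)\geq v_\phi(f)+1$ for all $f\in S$.
\item[(ii)] The ideals $\{v_\phi\geq j\}$ are stable under all automorphisms with trivial linear part, with coefficients in any finite $k$-algebra.
\end{enumerate}

Take $\cG$ and $\phi$ from Lemma \ref{lem: flags} and define on $S$
$$v=\min_{g\in\cG(k)}v_{g\phi},\qquad\tilde v=\min_{h\in K}v\circ h.$$
For each $f$, the first minimum is attained on a dense open subset of $\cG$, so $v$ is a valuation. Its ideals are stable under $\cG(k)$, hence under the smooth group $\cG$, and hence under $G^\circ$ by (ii). It follows that the ideals $\{\tilde v\geq j\}$ are $G$-stable.

The algebra $kG$ is free over $k[\delta_g]/(\delta_g^p)$, and $\delta_g\tau=0$. So $\tau=\delta_g^{p-1}z_g$ for some $z_g\in kG$. By (i), $v_{g\phi}(\Tr f)\geq\tilde v(z_gf)+p-1$. Taking the minimum over $g$ gives
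\begin{equation}\label{eq: shift}
v(\Tr f)\geq\tilde v(f)+p-1.
\end{equation}
Clearing denominators by elements of $R$ extends this to the fraction field $L'$ of $S$.

On $k(x_1,\dots,x_n)$, the valuation $v$ is the restriction of a divisorial valuation on $\cG\times\mathbb A^n$ along the action map. It is non-trivial by \eqref{eq: shift}. Hence $v=c\cdot\ord_{E'}$ for an integer $c\geq1$ and a divisor $E'$ over $Y=\Spec S$. Choose a uniformiser $t$ and units $u_2,\dots,u_n$ at $E'$ whose differentials form a basis there. Let $J$ be their Jacobian determinant with respect to the $x_i$. For general $g$, we have
$$v(J)=v_{g\phi}(J)\geq v_{g\phi}(tu_2\cdots u_n)-w=c-w.$$
Therefore $A_Y(E')=1-\ord_{E'}J\leq w/c$.

The restriction of $\ord_{E'}$ to the fraction field of $R$ is $m\cdot\ord_E$ for a divisor $E$ over $X$. Let $\cO$ be its valuation ring and $\cO'$ the normalisation of $\cO$ in $L'$. This is a semilocal principal ideal domain, and $K$ permutes its maximal ideals transitively. Let $\pi$ generate its radical. Write $\Hom_\cO(\cO',\cO)=\mathfrak D^{-1}\Tr$ and put $d=\ord_{E'}\mathfrak D$. Since $\Tr$ generates $\Hom_R(S,R)$, duality for the finite maps $R\to S$ and $\cO\to\cO'$ gives
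$$A_Y(E')-1=m\,(A_X(E)-1)+d.$$
Let $s=\lceil(p-1)/c\rceil$. By \eqref{eq: shift}, the elements of $\Tr(\pi^{1-m-s}\cO')$ have order greater than $-m$ along $E'$, so they lie in $\cO$. Thus $d\geq s+m-1$, and
$$m\,A_X(E)\leq A_Y(E')-s\leq\frac{w-(p-1)}{c}\leq0.$$

Now assume (b). We have $n\geq3$, because a linear action of $\balpha_p$ or $\ZZ/p\ZZ$ on a plane fixes a line pointwise. So Lemma \ref{lem: flags} applies again. We repeat the argument on the polynomial ring, with weights $0,1,\dots,n-1$ and $w=n(n-1)/2$. Here (i) holds by linearity and (ii) is not needed. The resulting divisor is invariant under scalings, so its centre contains the vertex. After completion, it yields a divisor over $X$ with the same log discrepancy.
\end{proof}

\subsection{Dimension three and commutative group schemes}
We need two results on log terminal singularities in characteristic $p\geq7$. First, in dimension two, the F-finite ones are strongly F-regular. This is due to Hara \cite{Hara} and, for imperfect residue fields, to Sato and Takagi \cite{ST}. Second, on an excellent log terminal threefold with perfect residue fields at closed points, $\cO(D)$ is Cohen--Macaulay for every $\QQ$-Cartier Weil divisor $D$; see \cite{BK}, which extends \cite{ABL}. The first result immediately gives the following.

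\begin{Lemma}\label{lem: codim3}
If $p\geq7$ and $X$ is log terminal, then the wild locus has codimension at least three.\qed
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm: A}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are Theorem \ref{thm: LY} and Proposition \ref{prop: klt}. In cases (a) and (b), Proposition \ref{prop: nonklt} gives $(3)\Rightarrow(1)$.

Now let $p\geq7$ and let $X$ be log terminal. A character $\chi$ of $G$ is a direct summand of the $G$-module $S\otimes\chi$. Lemmas \ref{lem: codim3} and \ref{lem: depth}, with $c=3$, show that
\begin{equation}\label{eq: H1}
(S\otimes\chi)^G\text{ is Cohen--Macaulay}\ \Longrightarrow\ H^1(G,\chi)=0.
\end{equation}
If $G$ is commutative and (2) holds, we get $\Hom(G,\GG_a)=H^1(G,k)=0$. So the unipotent part of $G$ is trivial, which proves the last assertion.

It remains to prove $(3)\Rightarrow(1)$ for $n=3$. Let $P$ be a Sylow $p$-subgroup of $K$. Log terminality ascends along finite covers that are \'etale in codimension one, so we may replace $G$ by $G^\circ\rtimes P$. By the second result above and \eqref{eq: H1}, $H^1(G,\chi)=0$ for all $\chi$. Taking $\chi$ trivial gives $P=1$.

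The $S$-linear map $\Lg\otimes S\to\operatorname{Der}_k(S)$ vanishes at the closed point and is injective on fibres in codimension one. Hence $\dim\Lg\leq2$, as otherwise its determinant would vanish on a divisor. So the Frobenius kernel of $G$ is solvable. Successive quotients of higher Frobenius kernels embed into twists of the first, so $G$ is solvable. By Lemma \ref{lem: Lie}, $G$ acts on the semisimplification of $V$ through a diagonalisable quotient, and the kernel is unipotent. Thus all simple $G$-modules are characters. There are no extensions between them, and so $G$ is linearly reductive.
\end{proof}

\section{NCCRs from Frobenius}\label{sec: Frobenius}

In this section, we prove Theorem \ref{thm: B}. We write $q=p^e$ and $F^e_*R=R^{1/q}$.

\subsection{The optimal exponent}
The next lemma is a truncated form of Dedekind's independence of characters. The absence of pseudo-reflections accounts for the factor two.

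\begin{Lemma}\label{lem: Dedekind}
Let $K\subseteq\GL(V)$ be a finite group without pseudo-reflections, acting linearly on $S$. If $|K|<2q$, then $\bar S=S/(x_1^q,\dots,x_n^q)$ is a faithful $kK$-module.
\end{Lemma}

\begin{proof}
For $h\neq1$, the space $(1-h)V$ has dimension at least two. For the lexicographic order, it therefore contains linear forms with two different leading variables. We choose $b_h\in V$ successively, so that no variable is the leading variable of more than $q-1$ of the forms $b_h-hb_h$. This is possible: before each step at most $2q-3$ forms have been chosen, so at most one variable is forbidden. Its leading monomial shows that $b=\prod_{h\neq1}(b_h-hb_h)$ is nonzero in $\bar S$.

Suppose that a nonzero element $\sum a_gg$ annihilates $\bar S$. We may assume $a_1\neq0$. The map $\bar S\otimes\bar S\to\bar S$ given by $y\otimes z\mapsto\sum a_gg(y)z$ is then zero. But it sends $\prod_{h\neq1}(b_h\otimes1-1\otimes hb_h)$ to $a_1b\neq0$.
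\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}.(1)]
We may linearise the action. As $R^{1/q}$ is a summand of the free $S$-module $S^{1/q}$, it lies in $\add S$. By Theorem \ref{thm: LY}, it suffices to show that $S\in\add R^{1/q}$.

Put $R'=S^K$, $q_0=|G^\circ|$ and $q_1=q/q_0$. Then $q_1>|K|/2$, so $q_1$ is an integer. By Lemma \ref{lem: Dedekind}, every simple $K$-module occurs in $S^{1/q_1}/\mm S^{1/q_1}$. Since $p\nmid|K|$, this means that $S^{1/q_1}$ is a projective generator over $S*K$. Taking invariants gives $S\in\add R'^{1/q_1}$.

We have $R'^{q_0}\subseteq R\subseteq R'$. As $R'$ is F-pure, the first inclusion splits. Taking $q$-th roots, $R'^{1/q_1}$ is a summand of $R^{1/q}$ over $R'^{1/q_1}$, and hence over $R$.
\end{proof}

\subsection{Cyclic Sylow subgroups}
For the converse, we need some modular representation theory. Let $p$ be odd, $\FF$ a field of characteristic $p$, and
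$$H_{\ell,t}=\ZZ/\ell\ZZ\rtimes\ZZ/t\ZZ,$$
where $\ell>1$ is a power of $p$, $t$ divides $p-1$, and the action is faithful. The group algebra of $\ZZ/\ell\ZZ$ is $\FF[y]/(y^\ell)$, with $y$ an eigenvector for a character $\alpha$ of order $t$. The indecomposable non-projective $\FF H_{\ell,t}$-modules are the uniserial modules $Z(a,l)$, $0<l<\ell$, with composition factors $\alpha^a,\dots,\alpha^{a+l-1}$ from top to socle.

The second syzygy functor is $\Omega^2=-\otimes\alpha$. So $\widehat H^{2j}(Z)=\underline{\Hom}(\alpha^j,Z)$, and by Tate duality $\widehat H^{2j-1}(Z)$ is dual to $\underline{\Hom}(Z,\alpha^j)$. Hence
\begin{equation}\label{eq: uniserial}
\begin{aligned}
\widehat H^{2j}(Z(a,l))\neq0&\iff j\equiv a+l-1\pmod t,\\
\widehat H^{2j-1}(Z(a,l))\neq0&\iff j\equiv a\pmod t.
\end{aligned}
\end{equation}

The next statement is in the spirit of results of Erdmann and Holm \cite{EH} and of Darp\"o and Iyama \cite{DI} on cluster tilting modules. The periodicity argument is that of \cite{EH}.

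\begin{Proposition}\label{prop: good}
Let $p$ be odd, $c\geq3$, and $H$ a finite group of order divisible by $p$. Call a finite $\FF_pH$-module $Z$ \emph{good} if $H^i(H,Z)=0$ for $0<i<c-1$. Assume that
\begin{enumerate}
\item $\FF_p$ is good,
\item $Z\otimes Z'^*$ is good whenever $Z$ and $Z'$ are, and
\item the good modules among the $\Omega^j\FF_p$ have bounded dimension.
\end{enumerate}
Then $c=2p-2$.
\end{Proposition}

\begin{proof}
By (1) and Tate duality, $\Omega^c\FF_p$ is good. By (2), good modules are stable under $\Omega^{\pm c}$, and
\begin{equation}\label{eq: gaps}
Z\text{ good}\ \Longrightarrow\ \widehat{\Ext}{}^i_H(Z,Z)=0\ \text{ unless }i\equiv0,-1\pmod c.
\end{equation}
By (3), the Betti numbers of $\FF_p$ are bounded. So $H$ has $p$-rank one, and its Sylow $p$-subgroups are cyclic.

Let $N$ be the normaliser of a subgroup of order $p$. Its intersections with its other conjugates have order prime to $p$. So restriction to $N$ is an equivalence of stable module categories. By Burnside's transfer theorem, the quotient of $N$ by a normal subgroup of order prime to $p$ is some $H_{\ell,t}$. Hence (1) and \eqref{eq: gaps} hold for $H_{\ell,t}$.

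The trivial module has cohomology in degrees $2t-1$ and $2t$, so $c$ divides $2t$. Thus $s=c/\gcd(c,2)\geq2$ divides $t$, and hence $\ell-1$. Suppose that $s\neq\ell-1$, so that $2s\leq\ell-1$. By \eqref{eq: uniserial}, $Z=Z(0,s+1)$ is good. The $\FF_p[y]$-endomorphisms of $Z$ that factor through a free module over $\FF_p[y]/(y^\ell)$ are the multiples of $y^{\ell-s-1}$. So $y^j:Z\otimes\alpha^j\to Z$ is stably nonzero for $j<s$, and $\widehat{\Ext}{}^{2j}(Z,Z)\neq0$. This contradicts \eqref{eq: gaps}, with $j=1$ if $c\geq4$ and with $j=2$ if $c=s=3$.

Therefore $s=t=\ell-1$, which forces $\ell=p$. As $s=p-1$ is even, $c=2s$.
\end{proof}

\subsection{The codimension of the wild locus}
We first dispose of the infinitesimal part of $G$. Put $T=S^{G^\circ}$, so that $R=T^K$.

\begin{Lemma}\label{lem: Fpure}
If $R$ is F-pure, then $T$ has a $K$-equivariant Frobenius splitting and $G^\circ$ is diagonalisable.
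\end{Lemma}

\begin{proof}
The map $R\to T$ is \'etale in codimension one. So $F_*T$ is the reflexive hull of $T\otimes_RF_*R$, and a splitting of $R$ induces an equivariant one of $T$. Since $T\subseteq S\subseteq T^{1/q}$ for large $q$, the inclusion $T\subseteq S$ splits. Now apply Theorem \ref{thm: LY} to $G^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}.(2)]
Since $\Hom_R(R,F^e_*R)$ is Cohen--Macaulay, Lemma \ref{lem: maximal} shows that $R$ is a summand of $F^e_*R$. So $R$ is F-pure. By Lemma \ref{lem: Fpure}, $T$ is a summand of $S$. In particular, $T$ is Cohen--Macaulay, and the wild locus is where the trace $T\to R$ is not surjective.

Let $\pp$ be a generic point of the wild locus and $c$ its height. By Proposition \ref{prop: klt} and Lemma \ref{lem: codim3}, $c\geq3$. Let $R_1$ be the strict henselisation of $R_\pp$, and let $(T_1,\nn,\kappa)$ be that of $T$ at a prime over $\pp$. Then $R_1=T_1^H$ for the inertia group $H$, which acts trivially on $\kappa$. The trace $T_1\to R_1$ is surjective exactly on the punctured spectrum. So $p$ divides $|H|$, and the higher cohomology of finite equivariant $T_1$-modules has finite length. We verify the hypotheses of Proposition \ref{prop: good}. For a finite $\FF_pH$-module $Z$, put
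$$M(Z)=(T_1\otimes_{\FF_p}Z)^H.$$

\emph{Step 1: $Z$ is good if and only if $M(Z)$ is Cohen--Macaulay.}
For $i>0$, consider the maps
$$H^i(H,Z)\longrightarrow H^i(H,T_1\otimes Z)\longrightarrow\kappa\otimes H^i(H,Z).$$
The first is injective because the composite is. A class in the kernel of the second is represented by a cocycle with values in $\nn\otimes Z$. Its $j$-th Frobenius image has values in $\nn^{p^j}\otimes Z$. For $j\gg0$, this is a coboundary, by the Artin--Rees lemma and finiteness of length. But Frobenius is injective on cohomology, as it has an equivariant splitting. So the second map is injective too. Thus $H^i(H,Z)$ and $H^i(H,T_1\otimes Z)$ vanish simultaneously, and the claim follows from Lemma \ref{lem: depth}.

\emph{Step 2: if $Z$ is good, then $M(Z^*)\in\add F^e_*R_1$.}
Where $R_1\to T_1$ is \'etale, $M(Z)$ is the vector bundle attached to an $\FF_p$-local system. It is therefore isomorphic to its Frobenius pullback there. By adjunction and reflexivity,
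$$\Hom_{R_1}(M(Z^*),F^e_*R_1)\cong F^e_*M(Z).$$
This is Cohen--Macaulay by Step 1, and Lemma \ref{lem: maximal} applies.

Now hypothesis (1) holds as $R_1$ is Cohen--Macaulay. If $Z$ and $Z'$ are good, then $M(Z\otimes Z'^*)=\Hom_{R_1}(M(Z^*),M(Z'^*))$ is Cohen--Macaulay by Step 2, which gives (2). Finally, let $\cE$ be the reflexive hull of $T_1\otimes_{R_1}F^e_*R_1$. For good $Z$, Step 2 shows that $\kappa\otimes Z^*\in\add(\cE/\nn\cE)$ as $\kappa H$-modules. The modules $\kappa\otimes\Omega^j\FF_p=\Omega^j\kappa$ are indecomposable, so (3) follows. Hence $c=2p-2$.
\end{proof}

If $n<2p-2$, the wild locus must therefore be empty, which gives the last assertion of Theorem \ref{thm: B}.

\section{Examples}\label{sec: examples}

In this section, we prove Theorem \ref{thm: C}. If $M$ gives an NCCR of $R$, then $M[[x]]$ gives one of $R[[x]]$. So we may always add variables on which $G$ acts trivially.

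The equivariant bundles form a Frobenius category. By Buchweitz's theorem \cite{Buchweitz}, its stable category is the bounded derived category of equivariant modules modulo perfect complexes. Morphisms in it are given by the Tate cohomology of $\Hom_S(\cE,\cF)$. The same holds in the graded setting.

\subsection{Quotients of projective space}
Let $n\geq3$ and $n<p\leq2n-1$. Put
$$a=\binom{n+1}{2}-p+1>0,\qquad r=pa.$$
Let $W=\Sym^nk^2$ and $\PP=\PP(W)$. Let $B=\balpha_p\rtimes\GG_m\subset\SL_2$ be the product of the diagonal torus and the Frobenius kernel of a root subgroup. A $B$-module is a graded $k[\partial]/(\partial^p)$-module with $\deg\partial=2$, and we write $\langle j\rangle$ for raising all degrees by $j$.

As $n<p$, there are homogeneous coordinates $z_0,\dots,z_n$ on $\PP$ with $\partial z_i=z_{i+1}$, where $z_{n+1}=0$. So $\balpha_p$ acts freely outside the point $o=(1:0:\dots:0)$. The chart around $o$ has coordinate ring
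$$A=k[u_1,\dots,u_n],\qquad u_i=z_i/z_0,\qquad\deg u_i=2i,\qquad\partial u_i=u_{i+1}-u_1u_i.$$
Let $S$ be its completion at $o$, and let $G=\balpha_p\rtimes\bmu_r\subset\bar B=B/\{\pm1\}$. Thus $\bmu_r$ acts on $u_i$ with weight $i$.

\begin{Theorem}\label{thm: projective}
This action is as in Setup \ref{Setup}. The ring $R=S^G$ admits an NCCR $\End_R(M)$ with $R\oplus S\in\add M$.
\end{Theorem}

\begin{proof}
A non-trivial element of $G(k)$ moves $u_1$ and at least one of $u_2,u_3$. A nonzero element of $\Lg\subset\mathfrak{sl}_2$ acts on $W$ as a single Jordan block or with distinct eigenvalues, so it has finitely many zeros on $\PP$. As $\dim\Lg=2$, these zeros sweep out at most a curve. So the action is free in codimension one. The wild locus is the closed point, since $\balpha_p$ acts freely elsewhere and $G/\balpha_p$ is linearly reductive.

\emph{Step 1: the stable category $\cS$ of $B$-modules.}
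This is the sum of two copies of the derived category of type $A_{p-1}$, one for each parity of degrees; see \cite{Happel}. Its indecomposable objects are the $L_m\langle j\rangle$, where $L_m=\Sym^mk^2$ and $0\leq m\leq p-2$. The irreducible maps are $L_m\langle j\rangle\to L_{m\pm1}\langle j-1\rangle$. The summands of
$$Z=\bigoplus_{m=0}^{p-2}\big(L_m\oplus L_m\langle1\rangle\big)$$
form a complete slice in each component. So $Z$ is a tilting object of $\cS$ with hereditary endomorphism algebra. We have $[2]=\langle-2p\rangle$, and the Serre functor is $\langle2-2p\rangle[-1]$.

For $j\leq n$, let $Y$ be $\bigwedge^jW$ or $\Sym^jW$. It is a summand of $W^{\otimes j}$, so $Y$ and $Y\otimes L_m$ are tilting modules for $\SL_2$. Such modules are self-dual, and they are sums of the $L_m$ with $m\leq p-2$ and of modules projective over $\balpha_p$; see \cite[II.E]{Jantzen}. Hence
\begin{equation}\label{eq: tensor}
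Y\cong Y^*\qquad\text{and}\qquad Y\otimes Z\in\add Z\ \text{ in }\cS.
\end{equation}
At $\exp(\pi\sqrt{-1}/p)$, the characters of these $L_m$ are positive and those of projective modules vanish. The character of $\Sym^jW$ is the Gaussian binomial coefficient $\genfrac{[}{]}{0pt}{}{n+j}{n}$, which vanishes there if $n+j\geq p$. So
\begin{equation}\label{eq: vanishing}
\Sym^jW=0\ \text{ in }\cS\qquad\text{for }p-n\leq j\leq n.
\end{equation}

\emph{Step 2: localisation at $o$.}
Let $\cT$ be the stable category of $B$-equivariant bundles on $\Spec A$. For bounded complexes $E,F$ of $B$-equivariant bundles on $\PP$, restricted to this chart, we have
\begin{equation}\label{eq: localisation}
\Hom_\cT(E,F[i])=\widehat H^i\big(B,\RHom_\PP(E,F)\big).
\end{equation}
Indeed, compute $\RHom$ by the \v{C}ech complex of the standard cover. Every term except the one for $\Spec A$ consists of sections over an affine set where $\balpha_p$ acts freely, so it has no Tate cohomology.

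Every object of $\cT$ extends to an equivariant coherent sheaf on $\PP$. So $\cT$ has finite-dimensional morphism spaces. Applying Serre duality on $\PP$ and in $\cS$ to \eqref{eq: localisation}, we find that $\cT$ has the Serre functor
$$\nu=-\otimes\cL[n-1],\qquad\text{where }\cL=\omega_\PP\langle2-2p\rangle.$$
On the chart, $\cL$ is generated by $du_1\wedge\dots\wedge du_n$, placed in degree $2a$. The $p$-th power of this generator is annihilated by $\partial$. Hence $\cL^p\cong A\langle2r\rangle$, and tensoring with $\cL^p$ is the shift $[-2a]$ of $\cT$.

\emph{Step 3: a tilting object.}
Let $E_i=\Omega^i_\PP(i)$ for $0\leq i\leq n$. By Beilinson's theorem \cite{Beilinson}, $\RHom(E_i,E_j)=\bigwedge^{i-j}W$ lies in degree zero. Moreover, his resolution of the diagonal is equivariant. It expresses every equivariant sheaf as an iterated extension of objects $E_i\otimes C$, with $C$ a complex of $B$-modules. So
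$$U=\bigoplus_{i=0}^nE_i\otimes Z$$
generates $\cT$. By \eqref{eq: tensor} and \eqref{eq: localisation}, $\Hom_\cT(U,U[i])=0$ for $i\neq0$. By \cite{Keller}, $\cT$ is equivalent to the perfect derived category of $\Gamma=\End_\cT(U)$.

We claim that $\Gamma$ has global dimension at most $p-n$. The objects $F_j=\cO(j-n-1)[n-j]$, $0\leq j\leq n$, satisfy
$$\RHom(E_i,F_j)=k^{\delta_{ij}},\qquad\RHom(F_j,F_l)=\Sym^{l-j}W\,[j-l].$$
So the simple $\Gamma$-modules correspond to the objects $F_j\otimes s$, where $s$ is a simple object of the hereditary heart of $\cS$ defined by $Z$. We have
$$\Hom_\cT(F_j\otimes s,F_l\otimes s'[i])=\Hom_\cS\big(s,\Sym^{l-j}W\otimes s'\,[i+j-l]\big).$$
By \eqref{eq: tensor}, $\Sym^{l-j}W\otimes s'$ lies in the heart, so this vanishes unless $i\leq l-j+1$. By \eqref{eq: vanishing}, it vanishes unless $l-j\leq p-n-1$. This proves the claim.

\emph{Step 4: cluster tilting.}
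Put $d=n-1$ and $\nu_d=\nu[-d]=-\otimes\cL$. We use a theorem of Iyama \cite[Theorem 1.23]{IyamaCT}. Suppose that $\Gamma$ has global dimension at most $d$ and that $H^0(\nu_d^j\,\Gamma^*)=0$ for $j\gg0$, where $\Gamma^*$ is the $k$-dual. Then $\mathcal U=\add\{\nu_d^j\Gamma\mid j\in\ZZ\}$ consists exactly of the objects $C$ with $\Hom(\mathcal U,C[i])=0$ for $0<i<d$. Here, the first hypothesis holds because $p\leq2n-1$, and the second because $\nu_d^p=[-2a]$ with $a\neq0$.

Let $U^+$ be the part of $U$ in even degrees, which is $\bar B$-equivariant, and put
$$\cN=(A*G)\oplus\bigoplus_{j=0}^{p-1}U^+\otimes\cL^j.$$
It has $A=E_0\otimes L_0$ as a summand. The characters of $\bar B/G\cong\GG_m$ correspond to the twists $\langle2rl\rangle=-\otimes\cL^{pl}$. So for a $\bar B$-equivariant bundle $\cE$ and $i>0$,
$$\Ext^i_{A*G}(\cN,\cE)=\bigoplus_{j\in\ZZ}\Hom_\cT(U^+\otimes\cL^j,\cE[i]).$$
By Iyama's theorem, \eqref{eq: ct} holds for all such $\cE$, and this persists after completion.

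These are the only bundles needed in the proof of Proposition \ref{prop: criterion}. Indeed, the simple modules over the completion of $\End_{A*G}(\cN)$ are simple modules over a finite-dimensional graded quotient, so they are gradable. All the modules $\cE_j$ in that proof can therefore be taken to be completions of $\bar B$-equivariant modules. So $M=(S\otimes_A\cN)^G$ gives an NCCR.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: C}.(1)]
For $p\geq5$, apply Theorem \ref{thm: projective} in dimension $(p+1)/2$ and add variables. The ring $R$ is not F-pure by Lemma \ref{lem: Fpure}. For $p=2,3,5$, the rational double points $D_4^1$, $E_6^1$, $E_8^1$, respectively, are quotients of $k[[x_1,x_2]]$ by actions of $\ZZ/p\ZZ$ that are free outside the closed point \cite{Artin}. They admit NCCRs by \cite[Section 5.3]{LY}.
\end{proof}

\subsection{Quotients of tori}
We prove Theorem \ref{thm: C}.(2). Let $p$ be odd and $G=\FF_p\rtimes\FF_p^\times=H_{p,p-1}$, with Sylow $p$-subgroup $P$. It permutes the basis $(\epsilon_i)_{i\in\FF_p}$ of $\ZZ^p$. Let $Q$ be the sublattice of vectors with coordinate sum zero and put $\Xi=Q\oplus Q$. Let $S$ be the completion of $k[\Xi]$ at the augmentation ideal, so that $n=2p-2$. The fixed locus of $g\neq1$ has codimension $2\operatorname{rank}(g-1)|_Q\geq2$. The fixed scheme of $P$ is $\bmu_p^2$, so the wild locus is the closed point.

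We have
$$F^e_*k[\Xi]=\bigoplus_{\lambda\in\frac1q\Xi/\Xi}k[\lambda+\Xi].$$
An orbit of classes $\lambda$ whose stabilisers have order prime to $p$ contributes a projective $k[\Xi]*G$-module. For $e\geq1$, there is a free orbit, that of $(\epsilon_0-\epsilon_1,0)/q$. The group $\Theta$ of $P$-fixed points of $\Xi_\RR/\Xi$ is $(Q^\vee/Q)^2\cong(\ZZ/p\ZZ)^2$, and all of $G$ fixes it. For $\lambda\in\Theta$, let $S_\lambda$ be the completion of $k[\lambda+\Xi]$, an equivariant line bundle. Then
$$\add F^e_*S=\add\Big((S*G)\oplus\bigoplus_{\lambda\in\Theta}S_\lambda\Big)\qquad(e\geq1).$$

Let $\cT$ be the stable category of equivariant bundles. For $\lambda\in\Theta$, the group $P$ acts freely on $(\lambda+\Xi)\setminus\{0\}$. So $\widehat H^*(G,S_\lambda\otimes Z)$ equals $\widehat H^*(G,Z)$ for $\lambda=0$, and vanishes otherwise. Hence the exact functor
$$\bigoplus_{\lambda\in\Theta}\underline{\operatorname{mod}}\,kG\longrightarrow\cT,\qquad(Z_\lambda)\mapsto\bigoplus_\lambda S_\lambda\otimes Z_\lambda,$$
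is fully faithful. Its image is a thick subcategory, since the source is idempotent complete.

We claim that the image is all of $\cT$. Triangulate $\Xi_\RR$ equivariantly for $\Xi\rtimes G$, such that the stabiliser of each simplex fixes it pointwise. The chain complex resolves $k$ by sums of projective modules and modules $k[\lambda+\Xi]$ with $\lambda\in\Theta$. Tensoring with simple $kG$-modules shows that the image contains all modules of finite length. Endomorphism rings in $\cT$ have finite length over $R$, and the cone of a zero map splits. So every bundle is, in $\cT$, a summand of its Koszul complex on a suitable system of parameters of $R$. This proves the claim.

By \eqref{eq: uniserial} with $t=p-1$, the only indecomposable non-projective $kG$-module $Z$ with $H^i(G,Z)=0$ for $0<i<2p-3$ is the trivial one. So $\cN=F^e_*S$ satisfies \eqref{eq: ct}. By Proposition \ref{prop: criterion}, $\End_R(R^{1/q})$ is an NCCR.\qed

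\subsection{Singularities of type A}
Finally, we prove Theorem \ref{thm: C}.(3). Let $G=\bmu_{2q}$ act on $S=k[[x,y]]$ with weights $(1,-1)$. Its weight spaces $S_j$, $j\in\ZZ/2q\ZZ$, are pairwise non-isomorphic $R$-modules of rank one. The module $R^{1/q}$ is the direct sum of the $S_j\cdot x^{b/q}y^{c/q}$ with
$$0\leq b,c<q\qquad\text{and}\qquad qj+b-c\equiv0\pmod{2q}.$$
These conditions force $b=c$ and $j$ even, so $S_1\notin\add R^{1/q}$. But $\Hom_R(R^{1/q},S_1)$ is reflexive, and hence Cohen--Macaulay in dimension two. By Lemma \ref{lem: maximal}, $\End_R(R^{1/q})$ is not an NCCR.\qed

\end{document}
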